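# Bayesian Persuasion with Selective Disclosure of Statistical Evidence

Claude

*Autonomous unpublished manuscript*

**Abstract:** After a public experiment, a sender can covertly run further experiments from a given set and choose which results to show. The receiver does not know how many experiments the sender can run. For every set of experiments, I determine what survives when this uncertainty is large. The statistical content of the evidence disappears, leaving a deterministic evidence model in which one state can imitate another exactly when a uniform absolute continuity condition holds. When the sender wants higher actions and the receiver's payoff is concave, two linear programs give sharp limit bounds on the sender's payoff. If the experiments are noisy, the sender approaches the commitment payoff in *every* equilibrium. The uncertainty that destroys commitment in Dai, Fudenberg and Pei (2026) therefore restores it once evidence is noisy.

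## 1 Introduction

A regulator who is shown a stack of favorable studies can check that each one is real, but rarely knows how many others were run. This matters for the theory of Bayesian persuasion (Kamenica and Gentzkow, 2011), which assumes that the announced experiment is the only one.

Dai, Fudenberg and Pei (2026), henceforth DFP, drop that assumption. Their sender follows a public experiment with covert ones, up to a privately known *capacity*. They show that enough uncertainty about capacity can keep the sender away from the commitment payoff in every equilibrium. Their argument uses a covert experiment that proves the state. Clinical trials, audits and product tests do not prove anything, although many repetitions come close. One might expect a sender with a large capacity to be in the same position either way.

This paper studies the game with an arbitrary set of covert experiments, which I call the *technology*, and shows that this expectation is wrong. Under large uncertainty, repetition is no substitute for proof.

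Consider the leading example of DFP. The state is good with probability $1/5$. The receiver takes action $0$, $2$ or $3$ according to whether their belief is below $1/3$, between $1/3$ and $2/3$, or above $2/3$. The sender's payoff is the action. Full disclosure yields $0.6$ and commitment yields $1.2$. As uncertainty about the order of magnitude of capacity grows, the results below give these limits.

| Covert technology | Sender's payoffs |
|---|---|
| All experiments, as in DFP | $[0.6,\ 0.9]$ |
| A binary test that sometimes proves the state is good | $[0.6,\ 0.9]$ |
| A binary test that can prove only that the state is bad | $1.2$ |
| A binary test of accuracy $q$, for any $q\in(1/2,1)$ | $1.2$ |

To understand the last row, let $q=2/3$. Positive results arrive half as often in the bad state as in the good one. A sender in the bad state with about twice the capacity can therefore show whatever a sender in the good state can. A receiver who has little chance of guessing capacity within a factor of two cannot tell them apart. Covert evidence becomes worthless, so failing to produce it arouses no suspicion, and the public experiment is taken at face value.

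Theorem 1 is the general form of this observation. Every technology defines a preorder on states, "$\theta$ can imitate $\tau$." Under large uncertainty, selective disclosure is subject to the incentive constraints of the deterministic evidence model with this preorder. If the receiver has a punishing action, it is subject to no others. The theorem allows arbitrary preferences, and it applies even if the receiver can commit.

Theorem 2 turns to equilibrium payoffs when the receiver's payoff is concave. It gives a lower and an upper bound, each the value of a linear program, and shows that the interval between them is filled in the limit. In monotone environments, the lower bound always equals the commitment payoff if and only if the technology cannot produce nearly conclusive good news. Since the bound covers all equilibria, no refinement can overturn it.

Theorem 3 treats moderate uncertainty with two states. It gives the exact limit of the sender's best payoff when a noisy test can be repeated many times. Noisy evidence does destroy commitment when capacity is surely close to its upper bound, and the damage shrinks as capacity spreads out below that bound.

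The main argument has two steps. First, a sender can estimate the state and then use rejection sampling (von Neumann, 1951) to reproduce any adaptive plan of a smaller type in a state that they can imitate. Second, the value of capacity is increasing and bounded, so it can rise appreciably across only a few orders of magnitude. At all other orders of magnitude, imitation is almost free.

The second step adapts the telescoping argument of DFP, and the upper bound in Theorem 2 builds on their credible beliefs. Related conditions appear in Titova and Zhang (2025) and Arieli and Stewart (2025). Arieli and Stewart construct *some* equilibrium that attains the commitment payoff, supported by punishments for unexpected disclosures. They note that requiring beliefs to respect the evidence has bite only when outcomes can rule out states. The lower bound here concerns *every* equilibrium and does not use off-path beliefs.

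The closest work on noisy data is Gao (2022). That paper studies the truth-leaning equilibrium with a continuum of exogenous observations. It shows that maximal likelihood ratios measure the cost of imitation, and observes that more uncertainty about sample size permits more pooling. I take that idea to finite samples, adaptive choice among arbitrary experiments, and all equilibria and mechanisms, and I identify the limit. Felgenhauer and Schulte (2014) study costly repetition of a noisy test, and find that persuasion fails when stakes are high and only a limited number of results can be transmitted. Uncertainty about the amount of evidence goes back to Dye (1985).

The limit model is that of Green and Laffont (1986) and Hart, Kremer and Perry (2017). To attain the lower bound, I borrow the latter paper's perturbation in favor of truth-telling. The concavity assumption follows Sher (2011), and sets closed under imitation play a similar role in Rappoport (2025).

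## 2 The Baseline Model

The state space $\Theta$ and action set $A$ are finite, and the prior $\pi_0$ has full support. The receiver's payoff is $u^r(\theta,a)$. The sender's payoff $u^s(\theta,a)$ is normalized to lie in $[0,1]$. The sender has *transparent motives* if $u^s$ does not depend on $\theta$.

An experiment $\sigma$ assigns to each state a distribution $\sigma(\cdot|\theta)$ on a countable set $S$. The technology is an arbitrary nonempty set $\mathcal E$ of experiments. Play proceeds as follows.

1. The sender chooses any initial experiment. Both players see it and its outcome, and form an *interim belief* $\pi$.
2. The sender privately learns their capacity $t\in\{0,1,\dots\}$, drawn from $p$ independently of the state.
3. The sender privately runs up to $t$ experiments from $\mathcal E$, choosing each in light of earlier outcomes. Outcomes are independent given $\theta$.
4. The sender discloses a *message* $m$, which is an unordered subcollection of the resulting experiment–outcome pairs. The receiver then acts.

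DFP study the case in which $\mathcal E$ contains all experiments. I call stages 2–4 a *continuation game*. A *plan of length $n$* is a way to run at most $n$ experiments and select a message. A *rule* $\alpha$ maps messages to $\Delta(A)$. To avoid measurability qualifications, all randomizations have countable support. A message is *possible* in $\theta$ if each of its outcomes has positive probability in $\theta$.

A belief is *feasible* at $m$ if it lies in the closed convex hull of the sender's posteriors at the histories from which some type in $\operatorname{supp}p$ could send $m$. A rule is *admissible* if, at each message that can be sent, it best replies to some feasible belief.

A strategy profile is an *$\varepsilon$-equilibrium* if:

1. in every continuation game, the rule is admissible;
2. in every continuation game, neither player can gain more than $\varepsilon$ in expectation by deviating; and
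3. the sender cannot gain more than $\varepsilon$ by changing the initial experiment.

An *equilibrium* is a $0$-equilibrium. The perfect extended Bayesian equilibria of DFP satisfy these conditions with $\varepsilon=0$, so every bound below applies to them. I allow $\varepsilon>0$ because, for an arbitrary technology, the sender may have no exact best reply.

## 3 Analysis

### 3.1 Assumptions & Preliminaries

The following assumption holds throughout. It ensures that a sender with a large capacity can learn the state.

**Assumption 1.** For any two states, some experiment in $\mathcal E$ has different outcome distributions in those states.

**Definition 1.** State $\theta$ *can imitate* state $\tau$, written $\theta\succeq\tau$, if for every $\eta>0$ there is $\delta>0$ such that, for all $\sigma\in\mathcal E$ and $B\subseteq S$,
$$\sigma(B|\theta)\le\delta\quad\Longrightarrow\quad\sigma(B|\tau)\le\eta .$$
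The technology is *noisy* if every state can imitate every other.

The relation $\succeq$ is reflexive and transitive. It fails when there is *nearly conclusive* evidence for $\tau$ against $\theta$: tests whose pass rate stays bounded away from zero in $\tau$ while tending to zero in $\theta$.

Let $E(\theta)$ be the set of states in which every outcome possible in $\theta$ is also possible. This is the smallest event that the sender can prove in state $\theta$. If $\theta\succeq\tau$, then $\theta\in E(\tau)$. The converse holds for a *finite* technology, meaning finitely many experiments with finitely many outcomes each.

**Measuring uncertainty.** Fix a finite list of experiments in $\mathcal E$ that distinguishes all states. Enlarge it so that, whenever $\theta'\notin E(\theta)$, it has an outcome possible in $\theta$ and impossible in $\theta'$. Cycling through this list for $n$ runs estimates the true state $\theta$ correctly and rules out all states outside $E(\theta)$, except with probability exponentially small in $n$. Choose $t_1\ge2$ so that this probability is at most $1/n$ for all $n\ge t_1$.

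Given $t_k$, let $L_k$ be the least positive integer such that
$$\sum_s\big(\sigma(s|\tau)-L_k\,\sigma(s|\theta)\big)^+\le t_k^{-2}\qquad\text{for all }\sigma\in\mathcal E\text{ and }\theta\succeq\tau. \tag{1}$$
Such an integer exists by Definition 1, because the outcomes contributing to the sum have probability at most $1/L_k$ in state $\theta$. Set $t_0=0$ and $t_{k+1}=5L_kt_k$ for $k\ge1$, and define
$$I_k=\{t:t_k\le t<t_{k+1}\},\qquad Q(p)=\max_{k\ge0}p(I_k).$$

The blocks $I_k$ depend only on the technology. They grow geometrically for finite technologies and for the technology of DFP. In those cases, $Q(p)$ is small exactly when no single order of magnitude of capacity is likely. Unbounded likelihood ratios are allowed: for a rounded Gaussian measurement of the state, $\log t_k=O(k^2)$.

**Payoffs.** Theorems 2 and 3 use one more assumption.

**Assumption 2.** The sender has transparent motives. The actions can be placed on the real line, $a_1<\dots<a_J$, so that $u_j\equiv u^s(a_j)$ is strictly increasing and each $u^r(\theta,\cdot)$ is strictly concave with a unique maximizer.

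Apart from ties, this covers binary decisions, the example above, and receivers whose action increases with a posterior mean. Let $\overline u(\pi)$ be the sender's highest payoff from a best reply to $\pi$, and let $u(\theta)$ be their payoff when $\theta$ is revealed. The commitment payoff $\overline V$ is the concave envelope of $\overline u$ at $\pi_0$.

Put $D_j(\theta)=u^r(\theta,a_j)-u^r(\theta,a_{j-1})$ for $j\ge2$. Assumption 2 implies that $D_j(\theta)\neq0$, that a best reply uses at most two adjacent actions, and that
$$\overline u(\pi)\ge u_j\iff\pi\cdot D_j\ge0 .$$

Call $Z\subseteq\Theta$ *closed* if $\theta\in Z$ and $\theta\succeq\tau$ imply $\tau\in Z$. These are the sets that the other states can leave behind by producing evidence.

**Definition 2.** The *secure payoff* at $\pi$ is
$$u^{\rm sec}(\pi)=\min\{\overline u(\pi(\cdot|Z)):Z\text{ closed},\ \pi(Z)>0\}.$$
Let $V^{\rm sec}(\cdot)$ be its concave envelope, and write $V^{\rm sec}=V^{\rm sec}(\pi_0)$.

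Let $f(\theta)=\min_{\theta'\in E(\theta)}u(\theta')$. A belief $\pi$ is *credible* if $\overline u(\pi)\ge f(\theta)$ for all $\theta\in\operatorname{supp}\pi$. Let $V^{\rm cred}$ be the highest expectation of $\overline u$ over initial experiments that induce only credible beliefs.

Both values are given by linear programs. An *allocation* is a collection of vectors $y_1,\dots,y_J\in\mathbb R_+^\Theta$ that sum to $\pi_0$. Its value is $\sum_ju_j\sum_\theta y_j(\theta)$, and it is *obedient* if each $a_j$ is a best reply to $y_j$. Pooling beliefs by payoff shows that $V^{\rm sec}$ is the highest value subject to
$$\sum_{\theta\in Z}y_j(\theta)D_j(\theta)\ge0\qquad\text{for all closed }Z\text{ and }j\ge2. \tag{2}$$
Likewise, $V^{\rm cred}$ is the highest value subject to
$$y\text{ is obedient, and }y_j(\theta)=0\text{ whenever }u_j<f(\theta). \tag{3}$$

The full-disclosure payoff is at most $V^{\rm sec}$, and $V^{\rm sec}\le V^{\rm cred}\le\overline V$. For the middle inequality, condition a belief $\pi$ on the closed set $\{\theta:f(\theta)\le u^{\rm sec}(\pi)\}$ and reveal the other states. Each resulting belief is credible and yields at least $u^{\rm sec}(\pi)$.

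### 3.2 Main Results

The first result concerns a continuation game with an arbitrary rule, which need not be optimal for the receiver. An *$\varepsilon$-best reply* is a plan for each type such that the sender's expected payoff is within $\varepsilon$ of its supremum. The resulting *outcome* $x:\Theta\to\Delta(A)$ gives the distribution of actions in each state.

Call $x$ *imitation-proof* if $u^s(\theta,x(\theta))\ge u^s(\theta,x(\tau))$ whenever $\theta\succeq\tau$.

**Theorem 1.** *Fix any technology and any preferences.*

1. *For every $p$, interim belief $\pi$, rule and $\varepsilon$-best reply, the outcome satisfies*
$$\sum_\theta\pi(\theta)\max_{\tau:\,\theta\succeq\tau}\big[u^s(\theta,x(\tau))-u^s(\theta,x(\theta))\big]\le7Q(p)+\varepsilon .$$
2. *Suppose some action is worst for the sender in every state. For every $\varepsilon>0$ there is $\delta>0$ such that, if $Q(p)\le\delta$, every imitation-proof $x$ is within $\varepsilon$ of the outcome of some rule and $\varepsilon$-best reply.*

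In the limit, accuracy and all other statistical features of the technology matter only through $\succeq$. For a noisy technology, the constraints are those that would apply to unverifiable reports. No standard of evidence relaxes them, however much data it demands.

The next result describes the whole game.

**Theorem 2.** *Fix any technology, and suppose Assumption 2 holds.*

1. *There is a constant $C$, depending only on $(\pi_0,u^s,u^r)$, such that for every $p$, the sender's payoff $V$ in every $\varepsilon$-equilibrium satisfies*
$$V^{\rm sec}-C\sqrt{Q(p)+\varepsilon}\ \le\ V\ \le\ V^{\rm cred}+C\,(Q(p)+\varepsilon).$$
2. *For every $\varepsilon>0$ there is $\delta>0$ such that, if $p$ has unbounded support and $Q(p)\le\delta$, every point of $[V^{\rm sec},V^{\rm cred}]$ is within $\varepsilon$ of the sender's payoff in some $\varepsilon$-equilibrium. This can be taken to be an exact equilibrium if $\mathcal E$ is a single experiment with finitely many outcomes and $V^{\rm sec}<V^{\rm cred}$.*

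With all experiments available, every set is closed and $f=u$. The interval then runs from the full-disclosure payoff to the best payoff from beliefs that are credible in the sense of DFP. With a noisy technology, the only nonempty closed set is $\Theta$, and the interval is the single point $\overline V$.

To locate the boundary between these cases, fix an order on $\Theta$. Call an environment *monotone* if Assumption 2 holds and every $D_j$ is strictly increasing.

**Corollary 1.** *The following are equivalent:*

1. *Every state can imitate every higher state.*
2. *$V^{\rm sec}=\overline V$ in every monotone environment and at every prior.*

*In that case, the sender obtains at least $\overline V-C\sqrt{Q(p)}$ in every equilibrium of a monotone environment. If the technology is noisy, this bound needs only Assumption 2.*

Conclusive bad news is thus harmless. Under large uncertainty, what threatens commitment is good news that is conclusive or nearly so.

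Both theorems rest on two lemmas, proved in Appendix A. The first says that moving up one block buys the ability to imitate.

**Lemma 1.** *Let $k\ge1$. For each $\theta$, choose a state $\tau(\theta)$ with $\theta\succeq\tau(\theta)$ and a plan $\beta_\theta$ of length $t_k$. There is a single plan of length $t_{k+1}$ whose message distribution in each state $\theta$ is within $3/t_k$, in total variation, of that of $\beta_\theta$ in state $\tau(\theta)$.*

Given a rule, let $W_\theta(n)$ be the supremum of $\mathbb E[u^s(\theta,\alpha(m))]$ when $m$ is generated by any plan of length $n$ in any state that $\theta$ can imitate. For $t\in I_k$, put $w(\theta,t)=W_\theta(t_{k+2})$. This is the payoff of a sender who knows the state, imitates for free and has extra capacity. The second lemma says that these advantages are worth little.

**Lemma 2.** *The payoff $U$ from any $\varepsilon$-best reply satisfies*
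$$\mathbb E[w(\theta,t)]-U\le7Q(p)+\varepsilon. \tag{4}$$
*Under transparent motives, $\theta\succeq\tau$ implies $w(\theta,t)\ge w(\tau,t)$, and the reward $R=u^s(\alpha(m))$ satisfies*
$$\mathbb E|R-w(\theta,t)|\le21Q(p)+3\varepsilon. \tag{5}$$

By (5), the states that receive a low reward form, approximately, a closed set at each capacity. Since capacity is independent of the state, the receiver can justify a low reward only if some closed set is bad news. This gives the lower bound in Theorem 2. Appendices B–D contain the proofs of the two theorems and the corollary.

The last result shows that noise alone does not protect the sender, and measures how much uncertainty is needed. Let $\Theta=\{0,1\}$, with $a_1$ optimal in state $0$ and $a_J$ optimal in state $1$. Let $\mathcal E$ be finite and noisy, and define
$$\ell(\sigma,s)=\log\frac{\sigma(s|1)}{\sigma(s|0)},\qquad\lambda=-\min\ell,\qquad K=\max_{\sigma\in\mathcal E}\sum_s\sigma(s|1)\,\ell(\sigma,s),\qquad\rho=\frac{\lambda}{\lambda+K}.$$
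For $\chi\in[0,1]$, let $V_\chi$ be the highest value of an obedient allocation with $y_J(1)\ge(1-\chi)\pi_0(1)$. This value is nondecreasing in $\chi$, and $V_1=\overline V$.

**Theorem 3.** *In this setting, suppose Assumption 2 holds. Let $p_N$ have largest type $N$, and let $t/N$ converge in distribution to an atomless distribution $F$. The sender's best equilibrium payoff $V_N$ satisfies*
$$\limsup_{N\to\infty}V_N\le V_{F(\rho)} .$$
*If $\mathcal E$ is a single experiment, then $V_N\to V_{F(\rho)}$.*

The proof is in Appendix E. In the good state, a type above $\rho N$ can disclose data that would remain convincing even if every result that could have been withheld were as bad as possible. Lower types cannot.

**Example.** Return to the introduction. A unit of good-state probability yields at most $6$ when pooled to induce action $2$, and at most $4.5$ when pooled to induce action $3$. Hence $V_\chi=0.9+0.3\chi$. A test of accuracy $q$ has $\rho=1/(2q)$.

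Let $q=2/3$, and let capacity be log-uniform between $N/\kappa$ and $N$. The limit of the best payoff is $0.9$ for $1<\kappa\le4/3$, about $1.08$ for $\kappa=2$, and about $1.16$ for $\kappa=10$. Uncertainty of one order of magnitude recovers about seven eighths of the loss.

## 4 Discussion

**The Measure of Uncertainty:** In DFP, it matters that many individual types are likely. For noisy evidence, that is not enough to restore commitment in all equilibria. The condition $Q(p)\to0$ is necessary.

**Proposition 1.** *Let $\Theta=\{0,1\}$, and let $\mathcal E$ be finite and noisy. Suppose the sender gets $1$ from approval and $0$ otherwise, the receiver's threshold for approval is $1/2$, and $\pi_0(1)<1/2$. There is $c>0$ such that, for every $p$ with unbounded support, some equilibrium gives the sender at most $\overline V-c\,(Q(p)-p(0))$.*

*Proof.* Fix $(\sigma,s)$ with $b\equiv\sigma(s|1)-\sigma(s|0)>0$. Let $X_\theta(i)$ be the probability that $t\sim p$ runs of $\sigma$ yield $s$ at least $i$ times in state $\theta$. Every type contributes nonnegatively to $X_1(i)-X_0(i)$, so
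$$\sum_{i=1}^{t_{k+1}}\big(X_1(i)-X_0(i)\big)\ge b\sum_{t\in I_k}t\,p(t)\ge b\max\{t_k,1\}\,(p(I_k)-p(0)).$$
The ratios $t_{k+1}/\max\{t_k,1\}$ are bounded. Hence there is a constant $c'>0$ such that some $i$ has $g\equiv X_1-X_0\ge c'(Q(p)-p(0))$.

Identify beliefs with the probability of state $1$. Let $\pi^+>1/2$ be the interim belief at which failing this test leads to posterior $1/2$. At $\pi\in[1/2,\pi^+)$, let the sender run $\sigma$ and disclose $i$ copies of $(\sigma,s)$ when possible, and let the receiver approve only that message. At other interim beliefs, let the sender stay silent and the receiver ignore all messages. These are continuation equilibria, since every belief on $\operatorname{supp}\pi$ is feasible (Appendix D).

The continuation payoff is upper semicontinuous, so an optimal initial experiment exists. The continuation payoff is at most $(2-g)\pi$, because $X_0+X_1\le2-g$ and $1/\pi^+=2-g/(1-X_0)$. Finally, $\overline V=2\pi_0(1)$. ∎

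**Cheap Talk:** Suppose the technology is noisy and motives are transparent, but drop concavity. Fix $\pi$ and take continuation equilibria with $Q(p)\to0$. Along a subsequence, the joint distribution of the state, the receiver's posterior $\mu$ and the receiver's mixed action converges.

In the limit, $\mu$ remains the conditional distribution of the state, and the action remains a best reply. Since $w$ does not depend on $\theta$, (5) makes $R$ independent of $\theta$. Conditional on $R$, therefore, posteriors average to $\pi$ and all give the sender the same payoff. These two properties characterize cheap-talk equilibria under transparent motives (Lipnowski and Ravid, 2020). Every limit outcome is thus a mixture of cheap-talk outcomes.

**Existence:** For a noisy technology and unbounded $p$, one equilibrium has the sender run an optimal initial experiment and the receiver ignore all messages.

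For a finite noisy technology and bounded $p$, each continuation game is finite and has a sequential equilibrium (Kreps and Wilson, 1982). The sender's posteriors are continuous in $\pi$, so continuation equilibria have a closed graph. The best continuation payoff is therefore upper semicontinuous, and its concave envelope is attained in an equilibrium of the whole game.

**Scope:** For technologies with several experiments, I show only that approximate equilibria fill the interval in Theorem 2. The bounds themselves, and Corollary 1, apply to all exact equilibria. The proofs of those bounds also work if the receiver sees the order of the disclosed results. They do require that results carry no serial numbers revealing how many trials were skipped.

## 5 Conclusion

Uncertainty about how much a sender has experimented has two effects. It prevents the sender from showing that nothing is hidden, which is the force identified by DFP. It also removes the statistical content of whatever is shown. Under large uncertainty, the second effect leaves only the evidence that cannot be imitated, and the first operates only on that evidence. When all evidence is noisy, nothing remains, and the sender's payoff approaches the Bayesian persuasion value in every equilibrium.

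# Appendices

Throughout, $Q=Q(p)$. Under Assumption 2, let $d=\min|D_j(\theta)|$, $\overline d=\max|D_j(\theta)|$ and $\gamma=\min_j(u_j-u_{j-1})$. The letter $C$ denotes constants that depend only on $(\pi_0,u^s,u^r)$.

## A Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** Write $n=t_k$ and $L=L_k$. Use $n$ experiments to estimate the state. The estimate is wrong with probability at most $1/n$.

If the estimate is $\theta$, put $\tau=\tau(\theta)$ and simulate $\beta_\theta$ as follows. Whenever $\beta_\theta$ calls for $\sigma$, run $\sigma$ until an outcome is accepted, accepting $s$ with probability
$$\min\left\{1,\ \frac{\sigma(s|\tau)}{L\,\sigma(s|\theta)}\right\}.$$
Feed only accepted outcomes to $\beta_\theta$, and disclose the message it selects. If the simulation needs more than $4Ln$ runs, stop and disclose nothing. The plan has length at most $n+4Ln\le t_{k+1}$.

Suppose the estimate is correct. By (1),
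$$z\equiv\sum_s\min\{\sigma(s|\tau),L\sigma(s|\theta)\}\ge1-n^{-2}.$$
Each run is accepted with probability $z/L\ge3/(4L)$. An accepted outcome has distribution $\min\{\sigma(\cdot|\tau),L\sigma(\cdot|\theta)\}/z$, which is within $n^{-2}$ of $\sigma(\cdot|\tau)$. Coupling one step at a time, an uninterrupted simulation differs from a true run of $\beta_\theta$ in state $\tau$ with probability at most $1/n$.

The probability of interruption is at most the probability that a binomial variable with $4Ln$ trials and mean $3n$ falls below $n$. Chebyshev's inequality bounds this by $3n/(2n)^2<1/n$. Adding the three errors proves the lemma. ∎

**Proof of Lemma 2.** Let $\overline W_k=\sum_\theta\pi(\theta)W_\theta(t_k)$, a nondecreasing sequence in $[0,1]$. By Lemma 1, for $k\ge2$ the supremum payoff of a type in $I_k$ is at least $\overline W_{k-1}-3/t_{k-1}$. Therefore
$$\mathbb E[w]-U\le\varepsilon+p(I_0)+p(I_1)+\sum_{k\ge2}p(I_k)\left(\overline W_{k+2}-\overline W_{k-1}+\frac3{t_{k-1}}\right).$$
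The differences $\overline W_{k+2}-\overline W_{k-1}$ sum to at most $3$. Since $t_k\ge2\cdot5^{k-1}$, we also have $\sum_{k\ge1}1/t_k\le5/8$. The right side is thus at most $\varepsilon+(2+3+15/8)Q$, which proves (4).

Under transparent motives, the monotonicity of $w$ follows from the transitivity of $\succeq$. For (5), condition on $\theta$ and on $t\in I_k$, and let $\overline R$ be the conditional mean of $R$. Let $R'$ be an independent copy of $R$. Running type $t$'s plan twice and sending the better message takes at most $2t\le t_{k+2}$ experiments, so $\mathbb E\max\{R,R'\}\le w$. In particular, $\overline R\le w$. By Jensen's inequality,
$$\mathbb E(R-w)^+\le\mathbb E(R-\overline R)^+\le\mathbb E(R-R')^+\le w-\overline R .$$
Thus $\mathbb E|R-w|=2\,\mathbb E(R-w)^++(w-\overline R)\le3(w-\overline R)$. Averaging over $(\theta,t)$ and using (4) gives (5). ∎

## B Proof of Theorem 1

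If $\theta\succeq\tau$, the message generated by type $t$'s plan in state $\tau$ is worth at most $w(\theta,t)$ in expectation under the preferences of state $\theta$. Hence $u^s(\theta,x(\tau))\le\sum_tp(t)w(\theta,t)$, and the first statement follows from (4).

The second statement uses messages that certify each state against those that cannot imitate it.

**Lemma 3.** *For every $\varepsilon>0$ there is $n$ such that, for every $p$, there are disjoint sets of messages $(M_\tau)_{\tau\in\Theta}$ and plans $(\beta_\tau)_{\tau\in\Theta}$ of length $n$ with the following properties.*

1. *Every message in $M_\tau$ is possible in $\tau$. In state $\tau$, the plan $\beta_\tau$ produces a message in $M_\tau$ with probability at least $1-\varepsilon$.*
2. *In state $\theta$, whatever plans the types use, the probability of sending a message in some $M_\tau$ with $\theta\not\succeq\tau$ is at most $\varepsilon$.*

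*Proof.* There is $\eta>0$ that witnesses the failure of Definition 1 for every pair $\theta\not\succeq\tau$. Choose $T\ge1$ with $\Pr(t>T)\le\varepsilon/2$. For each such pair, choose an experiment $\sigma_{\theta\tau}\in\mathcal E$ and a set $B_{\theta\tau}$ whose probability exceeds $\eta$ in state $\tau$ and is at most $\varepsilon/(2T|\Theta|)$ in state $\theta$.

Label the states $1,\dots,|\Theta|$. Let $M_\tau$ consist of the messages that are possible in $\tau$, have exactly $|\Theta|+\tau$ entries, and include an outcome of $\sigma_{\theta\tau}$ in $B_{\theta\tau}$ for every $\theta\not\succeq\tau$. Their sizes make these sets disjoint.

Choose $r$ with $|\Theta|(1-\eta)^r\le\varepsilon$. The plan $\beta_\tau$ runs each $\sigma_{\theta\tau}$ a total of $r$ times, and runs $2|\Theta|$ further experiments to pad the message. This gives the first property with $n=(r+2)|\Theta|$, which does not depend on $p$. A union bound over the first $T$ runs gives the second. ∎

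Let the rule play $x(\tau)$ on $M_\tau$ and the worst action elsewhere. By Lemma 3 and imitation-proofness, the sender can obtain at most $\sum_\theta\pi(\theta)u^s(\theta,x(\theta))+\varepsilon$.

Choose $k$ with $t_k\ge\max\{n,3/\varepsilon\}$, and suppose $Q\le\varepsilon/(k+1)$. Then $\Pr(t<t_{k+1})\le\varepsilon$. Let all types $t\ge t_{k+1}$ use Lemma 1 with $\tau(\theta)=\theta$ and the plans of Lemma 3. In each state $\theta$, the message lies in $M_\theta$ with probability at least $1-3\varepsilon$. This is a $4\varepsilon$-best reply, and its outcome is within $3\varepsilon$ of $x$. Rescaling $\varepsilon$ completes the proof. ∎

## C Proofs of Theorem 2(1) and Corollary 1

### C.1 The lower bound

Take an optimal allocation $y$ for (2) and $\delta\in(0,1]$. For each $j\ge2$, multiply $y_j(\theta)$ by $1-\delta$ whenever $D_j(\theta)<0$, and transfer the removed mass to $y_1$. Call the result $y'$. Its value is at least $V^{\rm sec}-\delta$.

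Fix $j\ge2$ and a closed set $Z$. Let $P$ be the sum of the positive terms in (2), and let $-M$ be the sum of the negative terms, so that $P\ge M$. Then
$$\sum_{\theta\in Z}y'_j(\theta)D_j(\theta)=P-(1-\delta)M\ge\frac\delta2(P+M)\ge\frac{\delta d}2\sum_{\theta\in Z}y'_j(\theta). \tag{6}$$

Suppose the sender chooses the initial experiment in which state $\theta$ and signal $j$ have joint probability $y'_j(\theta)$. Consider the continuation game after a signal $j\ge2$. For every $t$ and $v$, the set $\{\theta:w(\theta,t)\le v\}$ is closed by Lemma 2. Apply (6) to this set, integrate over $v\in[0,u_j]$, and average over $t$, which is independent of $\theta$. This gives
$$\mathbb E\big[D_j(\theta)(u_j-w)^+\big]\ge\frac{\delta d}2\,\mathbb E(u_j-w)^+. \tag{7}$$

Let $\mu$ be the Bayesian posterior given the message. When $\mu\cdot D_j>0$, concavity implies that replacing any lower action by $a_j$ gains the receiver at least $\mu\cdot D_j$. Also, $(u_j-R)^+$ is at most the probability that $\alpha(m)$ puts on actions below $a_j$. Since the receiver can gain at most $\varepsilon$ by deviating,
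$$\mathbb E\big[D_j(\theta)(u_j-R)^+\big]=\mathbb E\big[(\mu\cdot D_j)(u_j-R)^+\big]\le\varepsilon. \tag{8}$$

Write $e=\mathbb E|R-w|$. Inequalities (5), (7) and (8) yield
$$\mathbb E(u_j-R)^+\le e+\frac{2(\varepsilon+\overline d\,e)}{\delta d}\le\frac{C(Q+\varepsilon)}\delta .$$
After signal $1$, the reward is at least $u_1$. The sender can gain at most $\varepsilon$ by switching to this initial experiment, so
$$V\ge V^{\rm sec}-\delta-C(Q+\varepsilon)/\delta-\varepsilon .$$
Take $\delta=\sqrt{Q+\varepsilon}$. If this exceeds $1$, the claimed bound is trivial. ∎

### C.2 The upper bound

Fix a continuation game. Set $\alpha(m)=a_J$ at messages that no type can send, which does not affect the game. By admissibility, any message obtained in state $\theta\in\operatorname{supp}\pi$ that rules out all states outside $E(\theta)$ earns at least $f(\theta)$.

For $t\in I_k$, consider the following plan of length $t_{k+2}$. Run type $t$'s plan, then cycle through the list of Section 3.1 for $t_{k+1}$ runs. Send either type $t$'s message or all the new results, whichever earns more. This shows that
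$$w(\theta,t)\ge\mathbb E\big[\max\{R,f(\theta)\}\mid\theta,t\big]-1/t_{k+1}.$$
By (4), $\mathbb E(f(\theta)-R)^+\le8Q+\varepsilon$.

An admissible response uses at most two adjacent actions. If it uses one that pays less than $f(\theta)$, it uses none that pays more. Hence $\Pr(u^s(a)<f(\theta))\le(8Q+\varepsilon)/\gamma$.

Average over continuation games, and let $y_j(\theta)=\Pr(\theta,a_j)$. This allocation violates the obedience constraints in (3) by at most $\varepsilon$, and the other constraints by at most $(8Q+\varepsilon)/\gamma$. Applying optimal dual multipliers for (3) bounds its value by $V^{\rm cred}+C(Q+\varepsilon)$. There are only finitely many possible functions $f$, so $C$ can be chosen independently of the technology. ∎

### C.3 Corollary 1

Suppose every state can imitate every higher state. Then a closed set contains all states above any of its members. In a monotone environment, conditioning on such a set weakly raises $\pi\cdot D_j$, so $u^{\rm sec}=\overline u$. For a noisy technology, the same equality holds because $\Theta$ is the only nonempty closed set. The payoff bound follows from Theorem 2(1).

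Conversely, suppose $\theta<\tau$ and $\theta\not\succeq\tau$. Take two actions with $u_1=0$ and $u_2=1$, and a strictly increasing, nowhere zero $D_2$ with $D_2(\theta)=-1$ and $D_2(\tau)=1$. Put probability $2/3$ on $\theta$ and $1/3$ on $\tau$. Then $\overline V=2/3$. The states that $\theta$ can imitate form a closed set that excludes $\tau$, so $V^{\rm sec}=1/3$. Both linear programs have values continuous in the prior, so the gap persists at nearby full-support priors. ∎

## D Proof of Theorem 2(2)

When $p$ has unbounded support, the feasible beliefs at $m$ are all beliefs on the states in $\operatorname{supp}\pi$ in which $m$ is possible. Indeed, by Assumption 1, enough undisclosed results can move the sender's posterior arbitrarily close to any such state.

### D.1 An auxiliary game

The following perturbed game is due to Hart, Kremer and Perry (2017). I prove the one property needed here.

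Let $H$ be a countable preordered set with a full-support distribution, in which each element lies above finitely many others. Each $h\in H$ carries a belief $\pi_h$ about the state. A sender who holds $h$ may *claim* any element weakly below $h$, and the receiver then acts. The sender must claim $h$ itself with probability at least $\eta$, and earns a bonus $\eta$ for doing so.

This *claims game* has a Nash equilibrium by the Kakutani–Fan–Glicksberg theorem, since the strategy sets are compact and convex in the product topology and payoffs are continuous. Every claim is on path. Let $r(m)$ be the reward for claim $m$, excluding the bonus, and let $a_{j(m)}$ be the highest action played after it. Each sender's expected reward is within $2\eta$ of the best reward available to them.

**Lemma 4.** *If $h$ claims $m\ne h$ with positive probability, then $j(m)\ge2$ and $\pi_h\cdot D_{j(m)}\le0$.*

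*Proof.* Optimality gives $r(m)\ge r(h)+\eta$. Anyone else who can claim $h$ can also claim $m$, so only $h$ claims $h$. The response to that claim is therefore optimal at $\pi_h$. It uses an action below $a_{j(m)}$, because $r(h)<r(m)\le u_{j(m)}$. Concavity gives the conclusion. ∎

### D.2 Continuations with low payoffs

Fix $\pi$ and $\varepsilon>0$. Take the claims game with $H=\operatorname{supp}\pi$, distribution $\pi$, preorder $\succeq$, degenerate beliefs and $\eta=\varepsilon$. Let $\mu_\tau$ and $\alpha_\tau$ be the posterior and response after claim $\tau$.

A closed set with positive probability under $\mu_\tau$ contains $\tau$. By Lemma 4, conditioning on it removes only states with $D_{j(\tau)}\le0$. Hence $u^{\rm sec}(\mu_\tau)\ge u_{j(\tau)}$, and the expected reward in the claims game is at most $V^{\rm sec}(\pi)$.

Now return to the continuation game, and take the sets $M_\tau$ from Lemma 3. For $\tau\in\operatorname{supp}\pi$, let the receiver play $\alpha_\tau$ on $M_\tau$. At any other message, let the receiver play $\alpha_\tau$, where $\tau$ minimizes $r$ among the states in $\operatorname{supp}\pi$ in which the message is possible.

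This rule is admissible. A message possible in $\tau$ is possible in every $\theta\succeq\tau$, and $\mu_\tau$ is supported on such states. Against this rule, the sender in state $\theta$ can earn at most $\max\{r(\tau):\tau\in H,\ \theta\succeq\tau\}+\varepsilon$.

Let the sender draw, for each $\theta$, a claim $\tau(\theta)$ from the equilibrium of the claims game, and apply Lemma 1 to the plans $\beta_{\tau(\theta)}$. Choose $k$ and the bound on $Q$ as in Appendix B, and let types below $t_{k+1}$ stay silent.

The joint distribution of $(\theta,m)$ is then within $3\varepsilon$ of the following ideal distribution. Draw $(\theta,\tau)$ as in the claims game, and draw $m$ from $\beta_\tau$ in state $\tau$, conditioned on $M_\tau$. Under the ideal distribution, the posterior at each realized $m\in M_\tau$ is exactly $\mu_\tau$.

It follows that neither player can gain more than $C\varepsilon$, and that the sender's payoff is at most $V^{\rm sec}(\pi)+3\varepsilon$. The required bound on $Q$ does not depend on $\pi$. By concavity of $V^{\rm sec}(\cdot)$, any initial experiment followed by these continuations yields at most $V^{\rm sec}+3\varepsilon$.

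### D.3 Exact continuations for a single experiment

Suppose $\mathcal E$ is one experiment with finitely many outcomes. Running it $t$ times is always optimal, because more data only enlarge the set of available messages. Apply the claims game to the datasets $h$ that arise with positive probability, ordered by inclusion, with $\pi_h$ the sender's posterior.

Call a dataset *$\tau$-typical* if it contains every outcome possible in $\tau$ and has $\pi_h(\tau)\ge1-\zeta$. Here $\zeta<1/2$ is a positive constant small enough that $\pi_h\cdot D_j$ then has the sign of $D_j(\tau)$ for all $j$.

Let $e$ be the probability that $h$ is not $\theta$-typical, where $\theta$ is the true state. For $t\ge t_1$, the estimate $\hat\theta$ satisfies $\mathbb E[1-\pi_h(\hat\theta)\mid t]\le1/t$. Markov's inequality then shows that $e\to0$ as $Q\to0$, uniformly in $\pi$.

Put $y_j(\theta)=\Pr(\theta,\ j(m)=j)$. Fix $j\ge2$ and a closed set $Z$. Let $\iota(m)$ equal $1$ if $m$ is $\tau$-typical for some $\tau\in Z$, and $0$ otherwise. Receiver optimality gives $\mathbb E[D_j(\theta)\mid m]\ge0$ whenever $j(m)=j$. Hence
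$$\sum_{\theta\in Z}y_j(\theta)D_j(\theta)\ge\mathbb E\Big[\mathbf 1\{j(m)=j\}\big(\mathbf 1_Z(\theta)-\iota(m)\big)D_j(\theta)\Big].$$

When $h$ is $\theta$-typical and $j(m)=j$, there are three cases.

- If $m=h$, the integrand is zero.
- If $m\neq h$ and $m$ is $\tau$-typical, then $\theta\succeq\tau$, so $\mathbf 1_Z(\theta)\le\iota(m)$. Lemma 4 gives $D_j(\theta)<0$, so the integrand is nonnegative.
- If $m$ is not typical for any state, Lemma 4 gives $D_j(\theta)\le-d$. Since $\mathbb E[D_j(\theta)\mid m]\ge0$, this case has probability at most $e\,\overline d/d$.

Thus $y$ violates (2) by at most $Ce$, and its value bounds the sender's expected reward.

Let $\eta\to0$ along a subsequence on which the strategies and $y$ converge. At messages outside $H$, let the receiver take the lowest admissible action. No sender prefers such a message to their own dataset. The result is an exact continuation equilibrium.

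Averaging over interim beliefs and applying dual multipliers for (2), any initial experiment followed by these continuations yields at most $V^{\rm sec}+Ce$.

### D.4 High payoffs and completion of the proof

Take an optimal allocation $y$ for (3), and let $G_j=\{\theta:f(\theta)\le u_j\}$. For each nonzero $y_j$, choose a vector $\nu_j\ge0$ with support exactly $G_j$, and with $\nu_j\cdot D_j\ge0$ if $j\ge2$. This is possible because $\operatorname{supp}y_j\subseteq G_j$ contains a state with $D_j>0$. Scale these vectors so that their sum is at most $\pi_0$.

Consider the initial experiment whose signals have joint probabilities $(1-\varepsilon)y_j+\varepsilon\nu_j$, and which reveals the state otherwise. After signal $j$, let the sender stay silent. Let the receiver answer silence with the highest best reply, which is at least $a_j$, and any other message with the lowest admissible action.

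A message possible in $\theta\in G_j$ is also possible in some $\theta'\in E(\theta)$ with $u(\theta')\le u_j$. This state belongs to $G_j$, so the message earns at most $u_j$. Silence is therefore an exact continuation equilibrium, and the experiment yields at least $V^{\rm cred}-\varepsilon$.

Full disclosure yields at most $V^{\rm sec}$. A public lottery between it and the experiment just described is itself an initial experiment. Its weights can be chosen to give a payoff within $\varepsilon$ of any $v\in[V^{\rm sec},V^{\rm cred}]$. Prescribe this experiment, and use the continuations of D.2 after every other initial experiment. The result is a $C\varepsilon$-equilibrium.

In the single-experiment case, it suffices to treat $v\in[V^{\rm sec}+\varepsilon,V^{\rm cred}-\varepsilon]$ for small $\varepsilon$. Choose the lottery to yield exactly $v$, and use D.3 after other initial experiments. Once $Ce\le\varepsilon$, this is an exact equilibrium. ∎

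## E Proof of Theorem 3

Identify an interim belief with the probability $\pi$ of state $1$. The lowest feasible log odds at a message $m$ arise when $N-|m|$ results of the worst kind were withheld. They equal
$$b(m)=\log\frac\pi{1-\pi}+\sum_{(\sigma,s)\in m}\big(\ell(\sigma,s)+\lambda\big)-N\lambda .$$
Adding results to $m$ weakly raises $b(m)$.

### E.1 The upper bound

Fix $\eta>0$, $n\ge t_1$, and a continuation equilibrium with $\pi\ge\eta$. Suppose the state is $1$ and the sender discloses $t\ge(\rho+\eta)N$ runs of the experiment that attains $K$. Then $b(m)\to\infty$ in probability, uniformly in $t$ and $\pi$, so the receiver plays $a_J$ with probability $1-o(1)$.

Let $U(t)$ be the highest payoff attainable with capacity $t\le N$. For $t\in\operatorname{supp}p_N$, let $U_\theta(t)$ be the equilibrium payoff in state $\theta$.

A sender with capacity $t+n$ can first estimate the state. They can then use the plan above if the estimate is $1$, and type $t$'s plan if it is $0$. For $(\rho+\eta)N\le t\le N-n$, this gives
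$$\pi\,\big(u_J-U_1(t)\big)\le U(t+n)-U(t)+1/n+o(1).$$

Since $F$ is atomless, $\max_tp_N(t)\to0$. Both $\sum_{t\le N-n}p_N(t)[U(t+n)-U(t)]$ and $\Pr(t>N-n)$ are at most $n\max_tp_N(t)$. The joint probability of state $1$ and an interim belief below $\eta$ is at most $\eta$. In any equilibrium of the whole game, therefore,
$$\Pr(\theta=1,\ a\ne a_J)\le\pi_0(1)F(\rho+\eta)+\eta+\frac1{\gamma n}+o(1).$$
Let $N\to\infty$, then $n\to\infty$ and $\eta\to0$. Every limit allocation is obedient and satisfies the constraint that defines $V_{F(\rho)}$.

### E.2 The lower bound

Let $\mathcal E=\{\sigma\}$ and $\chi=F(\rho)$, and let $y$ attain $V_\chi$. By the existence argument in Section 4, it suffices to find an initial experiment and exact continuation equilibria that yield nearly $V_\chi$.

If $\chi=0$, use $y$ as the initial experiment. Each signal either reveals state $0$ or induces $a_J$, so silence is a continuation equilibrium.

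Now let $\chi>0$. Each action is strictly optimal at some interior belief. Mixing $y$ with full disclosure and with a strictly obedient allocation, we may assume at an arbitrarily small cost that all its entries are positive, that it is strictly obedient, and that $y_J(1)>(1-\chi)\pi_0(1)$.

*Step 1: A preliminary inequality.* Let $L=\max_s\sigma(s|1)/\sigma(s|0)$. Write $\sigma(\cdot|0)=L^{-1}\sigma(\cdot|1)+(1-L^{-1})\nu$, where $\nu$ is a probability distribution. The mean of $\ell$ in state $0$ is negative, so $K/L-(1-1/L)\lambda<0$. Equivalently, $1/L<\rho$.

*Step 2: The initial experiment.* Choose $c_1\in(1/L,\rho)$ so close to $\rho$ that $g\equiv1-F(c_1)\le y_J(1)/\pi_0(1)$. For $j<J$, put
$$\phi_j=\frac{g\,y_j(1)}{(1-g)\,y_J(1)} .$$
The choice of $c_1$ ensures that $\sum_{j<J}\phi_j\le1$. Let signal $j<J$ have joint probabilities $y_j+\phi_jy_J$. Let the last signal have joint probabilities $(1-\sum_{j<J}\phi_j)y_J$, and follow it with silence and $a_J$.

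It remains to split each signal $j<J$ into its two parts. The part $\phi_jy_J$ has conditional probability $g$ in state $1$, and some conditional probability $g_0\le g$ in state $0$.

*Step 3: A standard of evidence.* Choose $c_0\in[c_1,1]$ with $1-F(c_0)=g_0$. Then $1\le c_0/c_1<L$. For a nonzero vector $z\ge0$ indexed by outcomes, let $c_\theta(z)=\max_sz_s/\sigma(s|\theta)$.

The ratio $c_0(z)/c_1(z)$ is continuous. It equals $L$ at one unit vector and is below $1$ at another. By the intermediate value theorem and rescaling, some $z$ has $c_0(z)=c_0$ and $c_1(z)=c_1$.

Let $m^*$ contain $\lceil Nz_s\rceil$ copies of each outcome $s$. By the law of large numbers, a sender who uses all their capacity holds $m^*$ with probability tending to $1-F(c_\theta)$ in state $\theta$. If $g=0$, omit $m^*$ from the construction.

*Step 4: Exceptional datasets.* Let $\mathcal U=\{m:b(m)>-\sqrt N\}$. For large $N$, action $a_1$ is admissible outside $\mathcal U$. The empty message lies outside $\mathcal U$. So does $m^*$, because $b(m^*)/N\le c_1(K+\lambda)-\lambda+o(1)$ and $c_1<\rho$.

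Let $\mathcal B$ be the set of datasets that arise with positive probability, lie in $\mathcal U$, and do not contain $m^*$. Its probability tends to zero, for the following reasons. In state $0$, datasets lie outside $\mathcal U$ with probability tending to $1$, since $\ell$ has negative mean. In state $1$, the same holds for types below $N(c_1+\rho)/2$. Types above that level hold $m^*$ with probability tending to $1$, or have vanishing probability if $g=0$.

*Step 5: The equilibrium.* Consider the finite game in which the holder of a dataset in $\mathcal B$ either takes the fixed payoff $u_j$ or sends a message in $\mathcal U$. Take a sequential equilibrium of this game. Use its responses on $\mathcal U$, with any admissible response at messages that its senders cannot send. Let the receiver play $a_J$ at $m^*$, $a_j$ after silence, and $a_1$ at all remaining messages.

Every type uses all its capacity. Holders of $m^*$ send it. Holders of datasets in $\mathcal B$ follow the finite game, with silence in place of the fixed payoff. Everyone else stays silent, which is optimal because all their messages lie outside $\mathcal U$.

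The joint probabilities of the state and silence converge to $y_j$, and those of the state and $m^*$ converge to $\phi_jy_J$. By strict obedience, the receiver's responses are exactly optimal for large $N$. The sender's payoff converges to the value of $y$. ∎
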